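\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bone}{{\bf 1}}
\newcommand{\n}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\sh}{{\mathcal S}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\tw}{\widetilde}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
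\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Multiplicative functional for reflected Brownian motion]
{Multiplicative functional for reflected Brownian motion: sharp
approximation, rank, and the planar Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burdzy and Lee obtained a multiplicative functional for reflected
Brownian motion as a limit of semi-discrete approximations, in $C^2$
domains satisfying a non-degeneracy condition. We prove convergence in
every bounded $C^{1,1}$ domain, find the optimal rate for each H\"older
class of boundaries, and characterize the domains in which the limit
keeps rank $n-1$. In the plane, we show that the functional always
decays exponentially. This answers a question of Burdzy, Chen and Jones.
\end{abstract}

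\maketitle

\section{Introduction}

This article is concerned with the linearization of the stochastic flow
of reflected Brownian motions. We begin with the setting and the known
results, and then describe what is added here.

Let $D\subset\R^n$, $n\ge2$, be a bounded domain, and let $X^x$,
$x\in\ol D$, be reflected Brownian motions in $D$ with a common driving
noise. An infinitesimal vector carried by this flow changes in two ways.
The curvature of $\prt D$ stretches or shrinks it on the local time
scale, and it is projected on the tangent space at the end of every
excursion. Burdzy and Lee \cite{BL} kept only the excursions whose
endpoints are at least $\eps$ apart and froze the curvature between
them. This gives a finite product of matrices $\A_{r,\eps}$, where $r$
is the local time. Their main result, \cite[Theorem 3.2]{BL}, says that
$\A_{r,\eps}$ converges a.s.\ to a matrix $\A_r$ of rank $n-1$. It
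assumes that $\prt D$ is $C^2$ and that, for every $x\in\prt D$, the set
where the normal is perpendicular to the normal at $x$ has zero area.
The proof (we refer to the arXiv version) uses a Lipschitz bound for the
curvature and gives an error $O(\eps^\beta)$ in $L^1$ for every
$\beta<1$.

Our Theorem \ref{thm:main} gives almost sure convergence in every
bounded $C^{1,1}$ domain, with no other hypothesis. In particular, the
curvature may be merely bounded and measurable. In every $L^p$, the
error, uniformly in $r$ on compact sets, is at most of order
\[
\eps^{1/2}\ \text{ for } C^{1,1},\qquad
\eps^{1/2+\alpha}\ \text{ for } C^{2,\alpha},\ \alpha<\tfrac12,\qquad
\eps\log(1/\eps)\ \text{ for } C^{2,1/2}.
\]
By Theorem \ref{thm:sharp}, the exponents cannot be improved, and
$\eps\log(1/\eps)$ is the exact order in every domain of class
$C^{2,1/2}$ or smoother. We also replace the hypothesis on normals by a
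weaker one, which is necessary and sufficient for the rank to remain
$n-1$.

The statement about the rank comes from a formula for the
$(n-1)$-dimensional Jacobian of $\A_r$. The exponential rate of this
Jacobian is $-\Lambda(D)/|\prt D|$, where $\Lambda(D)$ is an explicit
boundary integral. For $n=2$, the quantity $\Lambda(D)$ was introduced
by Burdzy, Chen and Jones \cite{BCJ}. They proved, for a class of smooth
domains, that $|X^x_t-X^y_t|\to0$ exponentially fast if $\Lambda(D)>0$.
Positivity is immediate when $D$ has at most one hole, and they asked
whether $\Lambda(D)$ can be negative \cite[Problem 2.1(ii)]{BCJ}. We
prove in Section \ref{sec:plane} that $\Lambda(D)>0$ for every bounded
planar $C^{1,1}$ domain. The argument also proves both parts of
\cite[Conjecture 2.5]{BCJ} on exterior domains. For $n\ge3$ we do not
determine the sign of $\Lambda(D)$, nor the long time behavior of
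$X^x_t-X^y_t$. That distance need not tend to zero outside a ball in a
three-dimensional torus \cite{BCP}.

We now comment on related work and on the origin of the methods. The
functional goes back to \cite{A,IW}; see also \cite{H}. It was
identified with the derivative of the flow in \cite{B,An}. Arnaudon and
Li \cite{AL} proved convergence of other approximations on smooth
manifolds. As in \cite{BL}, we start with a deterministic problem. The
theory in that paper needs paths of bounded variation, so it does not
cover the boundary trace of reflected Brownian motion. In Section
\ref{sec:determ} we treat paths of finite $q$-variation, $q<2$, and this
does cover the trace. For this we combine the second order estimate for
projections from \cite{BL} with the method of Young \cite{Y}. See
\cite{DN} for product integrals in $q$-variation and \cite{HS} for
products of projections. In Section \ref{sec:rbm}, rough curvature is
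handled by the time reversal argument of Lyons and Zheng \cite{LZ}.
Section \ref{sec:plane} applies the classical inequality between energy
and area to a family of maximal surfaces of Scherk type in Minkowski
space. Such surfaces, bounded by lightlike segments, are known; see, for
example, \cite{AF}.

\section{Deterministic equation}\label{sec:determ}

\subsection{Geometric Preliminaries}

For a unit vector $a\in\R^n$, let $P(a)=\Id-aa^{\top}$ be the orthogonal
projection on $a^\perp$. We write $\|\cdot\|$ for the operator norm. The
following is a variant of \cite[Lemma 2.2]{BL}.

\begin{lemma}\label{lem:proj}
For unit vectors $a,b,c$, we have $\|P(a)-P(b)\|\le|a-b|$ and
\[
\|P(c)P(b)P(a)-P(c)P(a)\|\le|c-b|\,|b-a|.
\]
\end{lemma}

\begin{proof}
The first norm is the sine of the angle between $a$ and $b$. The second
matrix equals $-(P(c)b)(P(a)b)^\top$. It remains to note that
$P(c)b=P(c)(b-c)$ and $P(a)b=P(a)(b-a)$.
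\end{proof}

\subsection{Analytic Preliminaries}

Fix $T>0$. The $q$-variation of a function $f$ on an interval $I$ is
\[
[f]_{q,I}=\sup\Big\{\Big(\sum_i|f_{t_{i+1}}-f_{t_i}|^q\Big)^{1/q}:
t_0<\dots<t_m\text{ in } I\Big\}.
\]
We omit $I$ when $I=[0,T]$. The quantity $[f]^q_{q,[s,t]}$ is
superadditive over adjacent intervals. We will use the following case of
Young's inequality \cite{Y}. If $W$ is Lipschitz, then
\begin{equation}\label{eq:young}
\Big|\int_0^t g\,dW\Big|\le C\big(|g_0|+[g]_{4/3,[0,t]}\big)[W]_{3,[0,t]},
\end{equation}
with an absolute constant $C$.

In the rest of this section, $1\le q<2$, and $\nu$ is a c\`adl\`ag
function from $[0,T]$ to the unit sphere with $[\nu]_q<\infty$. We put
$P_t=P(\nu_t)$.

\begin{lemma}\label{lem:remove}
Let $c_q=\sum_{k\ge1}k^{-2/q}$. If $s=t_0<\dots<t_m=t$, then
\[
\|P_{t_m}\cdots P_{t_0}-P_tP_s\|\le c_q[\nu]_{q,[s,t)}[\nu]_{q,(s,t]}.
\]
\end{lemma}

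\begin{proof}
Let $m\ge2$ and $d_i=|\nu_{t_i}-\nu_{t_{i-1}}|$. By the Cauchy--Schwarz
inequality,
$\sum_{i=1}^{m-1}(d_id_{i+1})^{q/2}\le([\nu]_{q,[s,t)}[\nu]_{q,(s,t]})^{q/2}$.
Hence, for some $i$,
\[
d_id_{i+1}\le(m-1)^{-2/q}[\nu]_{q,[s,t)}[\nu]_{q,(s,t]}.
\]
All factors are contractions, so by Lemma \ref{lem:proj}, deleting
$P_{t_i}$ changes the product by at most this amount. Repeat until no
interior point is left.
\end{proof}

\subsection{An Existence and Uniqueness Theorem}

\begin{theorem}\label{thm:exist}
{\rm(i)} For $s\le t$, the products $P_{t_m}\cdots P_{t_0}$ converge,
under refinement of partitions of $[s,t]$, to a contraction $\Pi_{s,t}$.
We have $\Pi_{s,s}=P_s$, $\Pi_{u,t}\Pi_{s,u}=\Pi_{s,t}$ for
$s\le u\le t$, and
\begin{equation}\label{eq:Pi}
\|\Pi_{s,t}-P_tP_s\|\le c_q[\nu]_{q,[s,t)}[\nu]_{q,(s,t]}.
\end{equation}

{\rm(ii)} Let $S$ be a Borel matrix-valued function with $\|S_t\|\le K$.
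Then
\begin{equation}\label{eq:ODE}
\A_t=\Pi_{0,t}+\int_0^t\Pi_{u,t}S_u\A_u\,du,\qquad 0\le t\le T,
\end{equation}
has a unique bounded Borel solution. It satisfies $P_t\A_t=\A_t$,
$\|\A_t\|\le e^{Kt}$ and, with $C=C(q,K,T)$,
\begin{equation}\label{eq:var}
[\A]_q+[\Pi_{\cdot,t}]_{q,[0,t]}\le C(1+[\nu]_q).
\end{equation}
\end{theorem}

\begin{proof}
Fix $q'\in(q,2)$ and $\delta>0$. Choose a partition such that $\nu$
oscillates by at most $\delta$ on each $[t_i,t_{i+1})$, and let
$v_i=[\nu]_{q,[t_i,t_{i+1}]}$. Then
$[\nu]_{q',[t_i,t_{i+1})}\le\delta^{1-q/q'}v_i^{q/q'}$. Apply Lemma
\ref{lem:remove}, with exponent $q'$, on each interval. Since
$1+q/q'\ge q$, any refinement changes the product by at most
\[
c_{q'}\delta^{1-q/q'}\sum_iv_i^{1+q/q'}\le
c_{q'}\delta^{1-q/q'}[\nu]_q^{1+q/q'}.
\]
So the limit exists, and the other claims in (i) pass to the limit.

By \eqref{eq:Pi}, both $\|\Pi_{s,t}-P_s\|$ and $\|\Pi_{s,t}-P_t\|$ are
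bounded by
\begin{equation}\label{eq:incr}
\min\big(2,\ |\nu_t-\nu_s|+c_q[\nu]_{q,[s,t]}^2\big)\le C[\nu]_{q,[s,t]}.
\end{equation}
By multiplicativity, moving either argument of $\Pi$ from $s$ to $t$
changes $\Pi$ by at most \eqref{eq:incr}. Picard iteration and
Gronwall's inequality now give existence, uniqueness and the bound
$e^{Kt}$. The identity $P_t\A_t=\A_t$ is clear. Finally,
$\A_t=\Pi_{s,t}\A_s+\int_s^t\Pi_{u,t}S_u\A_u\,du$, so
$\|\A_t-\A_s\|\le C([\nu]_{q,[s,t]}+t-s)$. This proves \eqref{eq:var}.
\end{proof}

Equation \eqref{eq:ODE} is an integrated form of the differential
equation in \cite[Section 2]{BL}. If $\nu$ and $S$ are step functions
and $S_t=P_tS_tP_t$, then $\A'=S\A$ between the jumps, and
$\A_t=P_t\A_{t-}$ at the jumps.

\subsection{Stability}

We first estimate the effect of sampling $\nu$.

\begin{lemma}\label{lem:sample}
Let $0=\ell_0<\dots<\ell_m\le T$, let $I_k=[\ell_k,\ell_{k+1})$ for
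$k<m$, and let $I_m=[\ell_m,T]$. Put $V_k=[\nu]_{q,I_k}$ and
$\tw\nu=\nu_{\ell_k}$ on $I_k$. If $\tw\Pi$ corresponds to $\tw\nu$,
then
\[
\sup_{s\le t}\|\tw\Pi_{s,t}-\Pi_{s,t}\|\le
C\Big(\sup_t|\nu_t-\tw\nu_t|+\sum_{k=0}^mV_k^2
+\sum_{k=1}^{m}V_{k-1}|\nu_{\ell_k}-\nu_{\ell_k-}|\Big),
\]
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Let $s\in I_i$ and $t\in I_j$. By \eqref{eq:incr}, the first two terms
on the right bound $\|\Pi_{s,t}-\Pi_{\ell_i,\ell_j}\|$. The matrices
$\Pi_{\ell_i,\ell_j}$ and $\tw\Pi_{s,t}$ are equal if $i=j$. Otherwise
they are the ordered products, over $i<k\le j$, of the contractions
$\Pi_{\ell_{k-1},\ell_k}$ and $P_{\ell_k}P_{\ell_{k-1}}$, respectively.
By \eqref{eq:Pi}, corresponding factors differ by at most
$c_qV_{k-1}(V_{k-1}+|\nu_{\ell_k}-\nu_{\ell_k-}|)$.
\end{proof}

In the next estimate the coefficients need not be close pointwise. Only
the integral of their difference enters.

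\begin{theorem}\label{thm:stab}
Let $\A$ and $\tw\A$ solve \eqref{eq:ODE} for $(\nu,S)$ and
$(\tw\nu,\tw S)$, with $q=4/3$ and $\|S_t\|,\|\tw S_t\|\le K$. Let
$W_t=\int_0^t(\tw S_u-S_u)\,du$. Then, with $C=C(n,K,T)$,
\[
\sup_t\|\tw\A_t-\A_t\|\le C\Big(\sup_{s\le t}\|\tw\Pi_{s,t}-\Pi_{s,t}\|
+(1+[\nu]_{4/3})[W]_3\Big).
\]
\end{theorem}

\begin{proof}
Subtracting the equations, we get
\begin{align*}
\tw\A_t-\A_t={}&\tw\Pi_{0,t}-\Pi_{0,t}
+\int_0^t(\tw\Pi_{u,t}-\Pi_{u,t})\tw S_u\tw\A_u\,du\\
&+\int_0^t\Pi_{u,t}\,dW_u\,\A_u+\int_0^t\Pi_{u,t}\tw S_u(\tw\A_u-\A_u)\,du.
\end{align*}
Estimate the entries of the $dW$ integral by \eqref{eq:young} and
\eqref{eq:var}, and apply Gronwall's inequality.
\end{proof}

\section{Multiplicative functional for reflected Brownian motion}
\label{sec:rbm}

Let $D\subset\R^n$, $n\ge2$, be a bounded connected open set with
$C^{1,1}$ boundary. Let $\n$ be the inward unit normal and
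$\pi_x=P(\n(x))$. Surface measure is denoted by $dx$, and $\B(x,\eta)$
is the open ball with center $x$ and radius $\eta$. The field $\n$ is
Lipschitz. We put $\sh(x)\bv=\prt_{\pi_x\bv}\n(x)$ where $\n$ is
differentiable, and $\sh(x)=0$ on the remaining null set. Thus
$\sh=\pi\sh\pi$, and $\|\sh\|\le K$ for some $K$.

For $x_*\in\ol D$ and a standard Brownian motion $B$, let $(X,L)$ solve
the Skorokhod equation \cite{LS}
\begin{equation}\label{eq:skor}
X_t=x_*+B_t+\int_0^t\n(X_s)\,dL_s.
\end{equation}
The boundary trace is $\gamma_r=X(\inf\{t:L_t>r\})$. It is c\`adl\`ag,
and its jumps join the endpoints of the excursions of $X$.

Let $\ell_1<\ell_2<\dots$ be the times at which $\gamma$ jumps by at
least $\eps$. Put $\ell_0=0$ and $x_k=\gamma_{\ell_k}$. For
$r\in[\ell_k,\ell_{k+1})$, let $\gamma^\eps_r=x_k$ and
\begin{equation}\label{eq:approx}
\A_{r,\eps}=e^{(r-\ell_k)\sh(x_k)}\pi_{x_k}\cdots
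e^{(\ell_2-\ell_1)\sh(x_1)}\pi_{x_1}e^{\ell_1\sh(x_0)}\pi_{x_0}.
\end{equation}
These are the approximations of \cite{BL}. They solve \eqref{eq:ODE} for
$\nu=\n\circ\gamma^\eps$ and $S=\sh\circ\gamma^\eps$. Lemma
\ref{lem:exit} will show that $\gamma$ has locally finite
$4/3$-variation. So we can define $\A_r$, path by path, as the solution
of \eqref{eq:ODE} for $\nu=\n\circ\gamma$ and $S=\sh\circ\gamma$. The
corresponding products of projections are denoted by $\Pi^\eps$ and
$\Pi$. Fix $T>0$, and let
\[
E_\eps=\sup_{r\le T}\|\A_{r,\eps}-\A_r\|,\qquad
R_\alpha(\eps)=\begin{cases}\eps^{1/2+\alpha},&0\le\alpha<1/2,\\
\eps\log(1/\eps),&\alpha=1/2.\end{cases}
\]

Let $\K(z,y)$ be the Poisson kernel of $D$, and let
$N(x,y)=\lim_{\delta\downarrow0}\delta^{-1}\K(x+\delta\n(x),y)$ for
distinct $x,y\in\prt D$. Define $\Lambda(D)\in(-\infty,\infty]$ by
\begin{equation}\label{eq:Lambda}
\Lambda(D)=-\int_{\prt D}\tr\sh(x)\,dx
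-\iint_{\prt D\times\prt D}\log|\langle\n(x),\n(y)\rangle|\,N(x,y)\,dx\,dy.
\end{equation}
Let $J_r$ be the product of the $n-1$ largest singular values of $\A_r$.
The following condition is relevant only to the rank.

\begin{assumption}\label{ass}
There is no linear subspace $V\subset\R^n$ such that both
$\{x:\n(x)\in V\}$ and $\{x:\n(x)\in V^\perp\}$ have positive surface
measure.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $D$ be any bounded $C^{1,1}$ domain and let $x_*\in\ol D$.

{\rm(i)} With probability $1$, $\A_{r,\eps}\to\A_r$ as $\eps\to0$,
uniformly for $r$ in compact sets. More precisely, suppose that
$\alpha=0$, or that $0<\alpha\le1/2$ and $\prt D$ is $C^{2,\alpha}$.
Then for every $p<\infty$ and all small $\eps$,
\[
\|E_\eps\|_{L^p}\le C(D,T,p,\alpha)R_\alpha(\eps),
\]
and $E_\eps=o(\eps^{1/2+\alpha-\delta})$ a.s., for every $\delta>0$.

{\rm(ii)} With probability $1$, for all $r\ge0$,
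\begin{equation}\label{eq:J}
J_r=\exp\Big(\int_0^r\tr\sh(\gamma_s)\,ds\Big)
\prod_{0<s\le r}|\langle\n(\gamma_{s-}),\n(\gamma_s)\rangle|,
\end{equation}
and $r^{-1}\log J_r\to-\Lambda(D)/|\prt D|$ as $r\to\infty$.

{\rm(iii)} If Assumption \ref{ass} holds, then a.s.\ $\A_r$ has rank
$n-1$ for all $r$. If it fails, then a.s.\ $\A_r$ has rank at most $n-2$
for all large $r$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
{\rm(i)} For every bounded $C^2$ domain and $x_*\in\ol D$, there is
$c>0$ such that $\bP(E_\eps\ge c\,\eps\log(1/\eps))\ge c$ for all small
$\eps$.

{\rm(ii)} For every $\alpha\in(0,1/2)$, there is a bounded convex planar
$C^{2,\alpha}$ domain with the following property. For each $x_*\in D$
there is $c>0$ such that $\bP(E_\eps\ge c\,\eps^{1/2+\alpha})\ge c$ for
all small $\eps$.
\end{theorem}

\begin{remark}
Letting $\alpha\downarrow0$ in Theorem \ref{thm:sharp}(ii) shows that
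the exponent $1/2$ is optimal for $C^{1,1}$ domains. Since $\n$ maps
$\prt D$ onto the sphere, the hypothesis of \cite{BL} says that
$\{\n\in V\}$ is null for every proper subspace $V$. It excludes all
domains with a flat piece of boundary. A planar stadium violates that
hypothesis and is not $C^2$, but it is $C^{1,1}$ and satisfies
Assumption \ref{ass}.
\end{remark}

\begin{remark}
Our sign for $\sh$ is the one obtained by differentiating
\eqref{eq:skor}, so that convex boundaries contract. The definition in
\cite{BL}, read with the inward normal, has the opposite sign. All
statements and proofs of this section hold with either sign.
\end{remark}

Before the proofs, we collect the standard facts about $\gamma$ that we
need. In a $C^{1,1}$ domain, $\K(z,y)$ is comparable to
$\dist(z,\prt D)|z-y|^{-n}$ \cite{Z}. The kernel $N$ is symmetric, and
\begin{equation}\label{eq:N}
c|x-y|^{-n}\le N(x,y)\le C|x-y|^{-n}.
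\end{equation}
The process $\gamma$ is strong Markov and reversible with respect to the
normalized surface measure $\mu$. We write $\bP^x$ and $\bP^\mu$ for its
laws. By the exit system formula \cite{M,CFY}, for predictable $Z\ge0$,
\begin{equation}\label{eq:levy}
\bE\sum_{r:\,\gamma_r\ne\gamma_{r-}}Z(r,\gamma_r)
=\bE\int_0^\infty\!\!\int_{\prt D}Z(r,y)N(\gamma_r,y)\,dy\,dr.
\end{equation}
The Dirichlet form of $\gamma$ on $L^2(dx)$ is given by the Douglas
formula \cite{CFY}. If $h$ is the harmonic extension of $f$, then
\begin{equation}\label{eq:douglas}
\E(f):=\int_D|\nabla h|^2=\frac12\iint|f(x)-f(y)|^2N(x,y)\,dx\,dy.
\end{equation}
In particular, the unit time shift is ergodic under $\bP^\mu$. By
\eqref{eq:N} and the heat kernel bound for stable-like processes
\cite{CK} (see also \cite{KM}),
\begin{equation}\label{eq:heat}
\bP^x(\gamma_r\in dy)\le C(r\wedge1)^{1-n}\,dy.
\end{equation}
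There are no exceptional points $x$ here, because $\gamma$ makes jumps
with absolutely continuous landing points at arbitrarily small times.

We will use two martingale inequalities, with $p\ge2$. L\'epingle's
inequality \cite{Le} gives, for a purely discontinuous martingale $M$,
\begin{equation}\label{eq:lep}
\big\|[M]_3\big\|_{L^p}\le
C\Big\|\Big(\sum_{r\le T}|M_r-M_{r-}|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
If $M_t$ is the compensated sum of $Z(r,\gamma_r)$ over the jump times
$r\le t$, then (see \cite{MR})
\begin{equation}\label{eq:ros}
\bE|M_t|^p\le C\,\bE\Big(\int_0^t\!\!\int Z^2N\,dy\,dr\Big)^{p/2}
+C\,\bE\int_0^t\!\!\int|Z|^pN\,dy\,dr.
\end{equation}

In the next four lemmas, $\eps$ is small and $p\ge2$ is arbitrary.
Constants may depend on $D,T,p,\alpha$, but not on $\eps$ or on the
starting point. The intensity of the jumps of size at least $\eps$ is
\[
\lambda_\eps(x)=\int_{|y-x|\ge\eps}N(x,y)\,dy.
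\]

\begin{lemma}\label{lem:rate}
There is $b_n>0$ such that $|\lambda_\eps(x)-b_n/\eps|\le C\log(1/\eps)$
for all $x\in\prt D$.
\end{lemma}

\begin{proof}
Fix $y\in\prt D$, and let $v(z)=a_n\langle z-y,\n(y)\rangle|z-y|^{-n}$
be the Poisson kernel of the tangent half-space. The domain $D$ lies
between a ball and the exterior of a ball, both tangent at $y$ and of a
fixed radius $\rho_0$. Their Poisson kernels with pole $y$ are
$v(z)\mp a_n(2\rho_0)^{-1}|z-y|^{2-n}$, and the first expression is
nonpositive outside the inner ball. Hence $w=\K(\cdot,y)-v$ satisfies
$|w(z)|\le C|z-y|^{2-n}$ in $D$.

Let $x\in\prt D$ with $\rho=|x-y|$ small. On $\prt D\cap\B(x,\rho/2)$ we
have $w=-v$. There, $\langle z-y,\n(y)\rangle$ and its first two
derivatives in graph coordinates are $O(\rho^2)$, $O(\rho)$ and $O(1)$.
So after rescaling $\B(x,\rho/2)$ to unit size, the boundary values of
$w$ have $C^{1,1}$ norm $O(\rho^{2-n})$. The boundary gradient estimate
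\cite[Corollary 8.36]{GT} gives $|\nabla w(x)|\le C\rho^{1-n}$. Direct
differentiation gives $\prt_{\n(x)}v(x)=a_n\rho^{-n}(1+O(\rho^2))$. Thus
\[
N(x,y)=a_n|x-y|^{-n}+O(|x-y|^{1-n}).
\]
The area of $\prt D\cap\B(x,\rho)$ is $1+O(\rho)$ times that of a flat
ball of radius $\rho$. The lemma follows by integration.
\end{proof}

Let $\tau_\eta=\inf\{r:|\gamma_r-\gamma_0|\ge\eta\}$. Let $Q_\eta(t)$ be
the largest number of non-overlapping intervals $[r,r']\subset[0,t]$
with $|\gamma_{r'}-\gamma_r|\ge\eta$.

\begin{lemma}\label{lem:exit}
For small $\eta$, $x\in\prt D$ and Borel
$A\subset\prt D\setminus\B(x,2\eta)$,
\begin{equation}\label{eq:exit}
\bP^x(\tau_\eta\le\eta,\ \gamma_{\tau_\eta}\in A)\ge
c\,\eta\int_A|x-y|^{-n}\,dy.
\end{equation}
Moreover, $\|Q_\eta(t)\|_{L^p}\le C(1+t/\eta)$ for all $t,\eta>0$, and
$\|[\gamma]_{4/3}\|_{L^p}\le C$.
\end{lemma}

\begin{proof}
Start $X$ at $x$, and let $\tau$ be its exit time from $\B(x,\eta)$.
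Then $\tau_\eta\ge L_\tau$. By \eqref{eq:skor} and the exterior ball
condition,
\[
L_t\ge|X_t-x|-|B_t|,\qquad L_t\ge-\langle B_t,\n(x)\rangle-C|X_t-x|^2.
\]
Consider the event that $\sup_{t\le\eta^2}|B_t|\le\eta/2$ and
$\langle B_{\eta^2},\n(x)\rangle\le-\eta/4$. Its probability is a
positive constant. On this event $L_\tau\ge\eta/8$, by the first
inequality if $\tau\le\eta^2$ and by the second otherwise. Therefore
\begin{equation}\label{eq:stay}
\bP^x(\tau_\eta\ge\eta/8)\ge c.
\end{equation}
By \eqref{eq:levy}, the left side of \eqref{eq:exit} equals
$\bE^x\int_0^{\tau_\eta\wedge\eta}\int_AN(\gamma_r,y)\,dy\,dr$. So
\eqref{eq:exit} follows from \eqref{eq:N} and \eqref{eq:stay}.

Consider the successive times at which $\gamma$ has moved by at least
$\eta/2$ from its position at the previous such time. If $[r,r']$ is
counted in $Q_\eta(t)$, then $(r,r']$ contains one of them. By
\eqref{eq:stay} and the strong Markov property, for small $\eta$,
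$Q_\eta(t)$ is stochastically dominated by a sum of
$\lfloor16t/\eta\rfloor+1$ geometric variables with a fixed parameter.
This gives the bound for small $\eta$. It extends to all $\eta$ because
$Q_\eta$ decreases in $\eta$ and vanishes for large $\eta$. Finally,
$[\gamma]_{4/3}^{4/3}\le\sum(2\eta)^{4/3}Q_\eta(T)$, where the sum is
over the dyadic $\eta$ not exceeding the diameter of $D$.
\end{proof}

\begin{lemma}\label{lem:projpart}
Both $\sup_{r\le T}|\gamma_r-\gamma^\eps_r|$ and
$\sup_{s\le r\le T}\|\Pi^\eps_{s,r}-\Pi_{s,r}\|$ have $L^p$ norm at most
$C\eps\log(1/\eps)$.
\end{lemma}

\begin{proof}
Let $m=\max\{k:\ell_k\le T\}$. Since $\lambda_\eps$ is comparable to
$1/\eps$, we have $\bP^x(\ell_1>t)\le e^{-ct/\eps}$, and $m$ is
dominated by a Poisson variable with mean $C/\eps$. In particular,
\begin{equation}\label{eq:count}
\sum_{k\ge0}\bP(\ell_k\le T)^{1/p}\le C/\eps.
\end{equation}
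Let $O_k=\sup_{\ell_k\le r<\ell_{k+1}}|\gamma_r-x_k|$ and
$V_k=[\gamma]_{4/3,[\ell_k,\ell_{k+1})}$.

As in \cite{BL}, consider the successive exits of $\gamma$ from balls of
radius $\eps$. By \eqref{eq:exit}, each exit is a jump of size at least
$\eps$ with conditional probability at least $c$. Before $\ell_1$,
consecutive exit points are at most $2\eps$ apart. Hence
$\bP^x(O_0>t\eps)\le Ce^{-ct}$. By the strong Markov property and
\eqref{eq:count},
$\bP(\max_{k\le m}O_k>t\eps)\le C\eps^{-1}e^{-ct}$. This proves the
first claim.

For $\eta\le\eps$, Lemma \ref{lem:exit} gives
\[
\|Q_\eta(\ell_1)\|_{L^p}\le\sum_{i\ge0}\|Q_\eta((i+1)\eps)\|_{L^{2p}}\,
\bP(\ell_1\ge i\eps)^{1/(2p)}\le C\eps/\eta.
\]
Sorting increments by size, we have
\[
V_0^{4/3}\le(2O_0)^{4/3}Q_\eps(\ell_1)
+\sum_{j\ge1}(2^{1-j}\eps)^{4/3}Q_{2^{-j}\eps}(\ell_1).
\]
So $\|V_0\|_{L^p}\le C\eps$ for every $p$ and every starting point. By
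the strong Markov property, Minkowski's inequality and \eqref{eq:count},
\begin{equation}\label{eq:V}
\Big\|\sum_{k\le m}V_k^2\Big\|_{L^p}\le C\eps,\qquad
\bE\sum_{k\le m}V_k^p(\ell_{k+1}-\ell_k)\le C\eps^p.
\end{equation}

For $r\in(\ell_k,\ell_{k+1}]$, let $U_r=[\gamma]_{4/3,[\ell_k,r)}$. This
process is predictable, and $\bE\int_0^TU_r^p\,dr\le C\eps^p$ by
\eqref{eq:V}. Take
\[
Z(r,y)=U_r|y-\gamma_{r-}|\bone_{\{|y-\gamma_{r-}|\ge\eps\}}.
\]
By \eqref{eq:N}, $\int ZN\,dy\le CU_r\log(1/\eps)$, and
$\int Z^jN\,dy\le CU_r^j$ for $j=2,p$. Thus \eqref{eq:ros} yields
\[
\Big\|\sum_{k=1}^mV_{k-1}|\gamma_{\ell_k}-\gamma_{\ell_k-}|\Big\|_{L^p}
\le C\eps\log(1/\eps).
\]
Since $\n$ is Lipschitz, Lemma \ref{lem:sample} gives the second claim.
\end{proof}

The next lemma gains a factor of about $\eps^{1/2}$ over the pointwise
estimate of the integrand. This gain is what allows discontinuous
curvature.

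\begin{lemma}\label{lem:curv}
Let $0\le\alpha\le1/2$, and let $f$ be a Borel function on $\prt D$ with
$|f(x)-f(y)|\le|x-y|^\alpha$ for $x\ne y$. Let
$W_r=\int_0^r(f(\gamma^\eps_s)-f(\gamma_s))\,ds$. Then
$\|[W]_3\|_{L^p}\le CR_\alpha(\eps)$.
\end{lemma}

\begin{proof}
In this proof, $\eta$ runs over the numbers $2^j\eps$, $j\ge0$, that do
not exceed the diameter of $D$. Let $\beta=\sum_\eta\eta^{\alpha-1/2}$,
so that $\eps\beta\le CR_\alpha(\eps)$. Put $F_r=f(\gamma_r^\eps)$ and
\[
G_r=\int_0^r\!\!\int_{|y-\gamma_s|\ge\eps}(f(y)-f(\gamma_s))N(\gamma_s,y)\,dy\,ds.
\]
By \eqref{eq:levy}, the compensated sum of the jumps of $F$ is
\[
M_r=F_r-F_0-G_r+\int_0^r\lambda_\eps(\gamma_s)\,dW_s.
\]
Lemma \ref{lem:rate} therefore gives
\begin{equation}\label{eq:W}
[W]_3\le C\eps\big([M]_3+[F]_3+[G]_3\big)+C\eps\log(1/\eps).
\end{equation}
It suffices to bound each of the three variations on the right by
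$C\beta$ in $L^p$.

Along any partition of $[0,T]$, $F$ has at most $m$ nonzero increments,
and they are increments of $f\circ\gamma$ over non-overlapping
intervals. Hence
\[
[F]_2^2\le m\eps^{2\alpha}+\sum_\eta(2\eta)^{2\alpha}Q_\eta(T).
\]
The right side has $L^p$ norm at most
$C\sum_\eta\eta^{2\alpha-1}\le C\beta^2$. This bounds $[F]_3$. It also
bounds $[M]_3$, by \eqref{eq:lep}, because $M$ and $F$ have the same
jumps.

Write $G=\sum_\eta G^\eta$, where $G^\eta$ is the contribution of
$\eta\le|y-\gamma_s|<2\eta$. Let $Y_t^\eta$ be the sum of
$f(\gamma_s)-f(\gamma_{s-})$ over the times $s\le t$ at which $\gamma$
makes a jump of size in $[\eta,2\eta)$. Then $Y^\eta-G^\eta$ is a
martingale. For $t\ge\eta$, \eqref{eq:ros} gives
\[
\|Y^\eta_t-G^\eta_t\|_{L^p}\le C\eta^\alpha(t/\eta)^{1/2}.
\]
Reversing time on $[0,t]$ preserves $\bP^\mu$ and $G^\eta_t$, and
changes the sign of $Y^\eta_t$. So under $\bP^\mu$ the same bound holds
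for $Y_t^\eta+G_t^\eta$, and hence for $G^\eta_t$. For $t<\eta$, it
holds for $G^\eta_t$ because $|G_t^\eta|\le Ct\eta^{\alpha-1}$. We
conclude that $\|G_t\|_{L^p(\bP^\mu)}\le C\beta t^{1/2}$.

Now take any starting point, and let $0<s<t\le\min(2s,T)$. The Markov
property at time $s$ and \eqref{eq:heat} give
\[
\|G_t-G_s\|_{L^p}\le C\beta s^{(1-n)/p}(t-s)^{1/2}
\le C\beta(t-s)^{1/2-(n-1)/p}.
\]
We may assume that $p>6n$. Splitting $[s,t]$ at the points $2^{-j}t$
extends the last bound to all $0\le s<t\le T$. By Kolmogorov's
criterion, the $1/3$-H\"older seminorm of $G$ has $L^p$ norm at most
$C\beta$. The same is then true of $[G]_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Apply Lemma \ref{lem:curv} to constant multiples of the entries of
$\sh$. The $L^p$ bound then follows from Theorem \ref{thm:stab}, Lemmas
\ref{lem:exit} and \ref{lem:projpart}, and H\"older's inequality.

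Let $\eps_i=i^{-1/4}$. Since $p$ is arbitrary, the Borel--Cantelli lemma
gives the almost sure bound along this sequence. By \eqref{eq:N}, jumps
with size in $[\eps_{i+1},\eps_i)$ have intensity at most
$C\eps_i^{-2}(\eps_i-\eps_{i+1})\le Ci^{-3/4}$. The probability of two
such jumps in $[0,T]$ is at most $Ci^{-3/2}$, which is summable. So
a.s., for large $i$ and all $\eps\in[\eps_{i+1},\eps_i]$, the path
$\gamma^\eps$ agrees on $[0,T]$ with $\gamma^{\eps_i}$ or with
$\gamma^{\eps_{i+1}}$. This proves (i). The same argument shows that
a.s.\ $\gamma^\eps\to\gamma$ and
$\int_0^r\tr\sh(\gamma^\eps_s)\,ds\to\int_0^r\tr\sh(\gamma_s)\,ds$,
locally uniformly.

(ii) The map $\pi_y$, from the tangent space at $x$ to that at $y$, has
Jacobian $|\langle\n(x),\n(y)\rangle|$. So the product of the $n-1$
largest singular values of \eqref{eq:approx} is
\[
\exp\Big(\int_0^r\tr\sh(\gamma^\eps_s)\,ds\Big)
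\prod_{k\ge1:\ \ell_k\le r}|\langle\n(x_{k-1}),\n(x_k)\rangle|.
\]
It converges to $J_r$ by (i). Fix $\rho>0$. The finitely many factors
coming from jumps of size at least $\rho$ converge to the corresponding
factors in \eqref{eq:J}. For the others, $|x_k-x_{k-1}|\le2\rho$ when
$\eps$ is small. Since $1-|\langle\n(x),\n(y)\rangle|\le C|x-y|^2$,
their product is within $C\rho^{2/3}[\gamma]_{4/3,[0,r]}^{4/3}$ of $1$.
The same holds for the remaining factors in \eqref{eq:J}. Letting
$\rho\to0$ proves \eqref{eq:J}.

By \eqref{eq:J}, $\log J_r-(n-1)Kr$ is a non-increasing additive
functional of $\gamma$, with values in $[-\infty,0]$. By
\eqref{eq:levy}, $\bE^\mu\log J_1=-\Lambda(D)/|\prt D|$. The ergodic
theorem gives the limit under $\bP^\mu$. For other starting points, use
the Markov property at time $1$ and \eqref{eq:heat}. If
$\Lambda(D)<\infty$, we also need $J_1>0$ a.s., which follows from the
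next paragraph.

(iii) Call a pair $(x,y)$ perpendicular if $\n(x)\perp\n(y)$. The
squared jumps of $\gamma$ are locally summable, so $J_r=0$ if and only
if $\gamma$ makes a perpendicular jump in $(0,r]$. If perpendicular
pairs form a $\mu\otimes\mu$-null set, then by \eqref{eq:levy} and
\eqref{eq:heat} there is a.s.\ no such jump. Otherwise there is one
a.s., by the ergodic theorem and \eqref{eq:heat}. Since
$\A_r=\pi_{\gamma_r}\A_r$, the rank is $n-1$ if $J_r>0$ and is smaller
otherwise.

It remains to show that Assumption \ref{ass} fails exactly when
perpendicular pairs have positive measure. One implication is clear. For
the other, let $\kappa$ be the law of $\n$ under $\mu$. Call a subspace
$V$ minimal if $\kappa(V)>0$ and all its proper subspaces are
$\kappa$-null. Distinct minimal subspaces intersect in a null set, so
there are countably many. Every subspace of positive measure contains
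one. If $\kappa(\theta^\perp)>0$ for a set of $\theta$ of positive
$\kappa$-measure, then each such $\theta$ lies in $V^\perp$ for some
minimal $V$. Hence $\kappa(V^\perp)>0$ for some minimal $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) We first show that for some $c_1>0$ and any fixed $r_1<r_2$,
\begin{equation}\label{eq:far}
\bP\Big(\sup_{r_1\le r\le r_2}|\gamma_r-\gamma_r^\eps|\ge
c_1\eps\log(1/\eps)\Big)\to1.
\end{equation}
Let $j=\lfloor c_0\log(1/\eps)\rfloor$. Take $x\in\prt D$ and a unit
tangent vector $e$ at $x$. For $0\le i\le j$, let $z_i\in\prt D$ be the
point over $x+i\eps e/2$ in graph coordinates. We apply \eqref{eq:exit}
with $\eta=\eps/20$. Started in $\B(z_{i-1},\eta)$, the process reaches
$\B(z_i,\eta)$ before any jump of size $\eps$ or more, with probability
at least $c$. So, for small $c_0$,
\[
\bP^x(O_0\ge j\eps/4)\ge c^j\ge\eps^{1/4}.
\]
Consider the first $\lceil\eps^{-1/2}\rceil$ intervals
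$[\ell_k,\ell_{k+1})$ that begin after $r_1$. With probability tending
to $1$, they all end before $r_2$, and one of them has $O_k\ge j\eps/4$.
This proves \eqref{eq:far}.

Let $z$ be a point of $\prt D$ farthest from the origin. Then $\sh(z)$
is invertible on the tangent space. So there is $\rho>0$ such that, on
$\prt D\cap\B(z,2\rho)$, the map $\n$ is a diffeomorphism onto its image
and $|\pi_x\n(y)|\ge c|x-y|$. In particular, by \eqref{eq:levy}, jumps
into this set are a.s.\ not perpendicular.

With positive probability there is $r<T$ with $\gamma_r\in\B(z,\rho)$
and $J_r>0$. Indeed, either $r=0$ works, or we can apply \eqref{eq:exit}
with $A=\prt D\cap\B(z,\rho/2)$ and a small fixed $\eta$. By right
continuity, there are then constants $r_1<r_2<T$ and $c_2>0$ such that
\[
\Omega_0=\{\gamma_r\in\B(z,\rho)\text{ and }J_r\ge c_2
\text{ for all }r\in[r_1,r_2]\}
\]
has positive probability. On $\Omega_0$, for $r\in[r_1,r_2]$, the range
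of $\A_r$ is the tangent space at $\gamma_r$, and the nonzero singular
values are at least $c_2e^{-(n-2)KT}$. The range of $\A_{r,\eps}$ is
orthogonal to $\n(\gamma^\eps_r)$. So if
$|\gamma_r-\gamma^\eps_r|<\rho$, then
\[
\|\A_{r,\eps}-\A_r\|\ge|\A_r^\top\n(\gamma_r^\eps)|
\ge c|\pi_{\gamma_r}\n(\gamma_r^\eps)|\ge c'|\gamma_r-\gamma_r^\eps|.
\]
Now (i) follows from \eqref{eq:far} and Lemma \ref{lem:projpart}.

(ii) Let $a$ be a large integer. The Weierstrass function
$\sum_{j\ge1}a^{-j\alpha}\sin(a^j\vartheta)$ is $\alpha$-H\"older, and
it oscillates by at least $ch^\alpha$ on every interval of small length
$h$ \cite[Example 11.3]{F}. It has no first harmonic. So after adding a
large constant, it is the radius of curvature of a closed convex
$C^{2,\alpha}$ curve, as a function of the normal angle. Let $D$ be the
inside of this curve, and let $f=\tr\sh$. Then $f$ oscillates by at
least $ch^\alpha$ on every short arc of length $h$. For $x_*\in D$, the
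law of $\gamma_0$ dominates a multiple of $\mu$, so we may work under
$\bP^\mu$.

Define $W$ as in Lemma \ref{lem:curv}. We claim that
\begin{equation}\label{eq:varW}
\Var W_T\ge c\,\eps^{1+2\alpha}.
\end{equation}
Let $M_r$ be the c\`adl\`ag martingale obtained by conditioning $W_T$ on
the path of $\gamma$ up to time $r$. By the strong Markov property, at
every stopping time $r\le T$,
\[
M_r=W_r+h_1(r,\gamma_r)f(\gamma^\eps_r)+h_2(r,\gamma_r),
\]
where $h_1(r,x)=\bE^x(\ell_1\wedge(T-r))$ and $h_2$ is a bounded Borel
function. Put $h_3=h_1f+h_2$. The variance of $W_T$ is at least the
expected sum of the squared jumps of $M$ at the times $\ell_k$. We
compute this by \eqref{eq:levy}, using $M_{r-}=M_r$ for a.e.\ $r$:
\begin{align*}
\Var W_T&\ge\int_0^T\!\bE\!\int_{|y-\gamma_r|\ge\eps}\!\!
\big(h_3(r,y)-h_2(r,\gamma_r)-h_1(r,\gamma_r)f(\gamma_r^\eps)\big)^2
N(\gamma_r,y)\,dy\,dr\\
&\ge\int_0^T\bE\big[\lambda_\eps(\gamma_r)h_1(r,\gamma_r)^2
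\Var(f(\gamma_r^\eps)\mid\gamma_r)\big]\,dr.
\end{align*}

Let $r\in[T/3,2T/3]$, so that $\lambda_\eps h_1^2\ge c\eps$. By time
reversal, the law of $\gamma_r^\eps$ given $\gamma_r=x$ is the
$\bP^x$-law of $\gamma_{(\ell_1\wedge r)-}$. Choose $z_1,z_2\in\prt D$
with $\eps/4\le|z_i-x|\le\eps/2$ and
$|f(z_1)-f(z_2)|\ge3c_3\eps^\alpha$. Choose a small constant $\delta$
such that $f$ oscillates by at most $c_3\eps^\alpha$ on
$\B(z_i,3\delta\eps)$. Apply \eqref{eq:exit} twice with
$\eta=\delta\eps$, first to jump into $\B(z_i,\delta\eps)$, and then to
make a jump of size at least $\eps$. This shows that
$\gamma_{\ell_1-}\in\B(z_i,3\delta\eps)$ and $\ell_1<r$ with probability
at least $c$, for $i=1,2$. So the conditional variance is at least
$c\eps^{2\alpha}$, and \eqref{eq:varW} follows.

Lemma \ref{lem:curv} gives $\bE W_T^4\le C\eps^{2+4\alpha}$. By the
Paley--Zygmund inequality, $|W_T|\ge c\eps^{1/2+\alpha}$ with
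probability at least $c$. Let $H=\exp\int_0^Tf(\gamma_s)\,ds$. Tangent
spaces are one-dimensional, so
$\|\A_{T,\eps}\|=He^{W_T}\|\Pi^\eps_{0,T}\|$, and in the limit
$\|\A_T\|=H\|\Pi_{0,T}\|$. Hence
\[
E_\eps\ge c|W_T|\,\|\Pi_{0,T}\|-C\|\Pi^\eps_{0,T}-\Pi_{0,T}\|.
\]
Here $\|\Pi_{0,T}\|>0$ a.s.\ by Theorem \ref{thm:main}(iii), and it does
not depend on $\eps$. The last term is $o(\eps^{1/2+\alpha})$ in
probability, by Lemma \ref{lem:projpart}. This proves (ii).
\end{proof}

\section{Lyapunov exponent for planar domains}\label{sec:plane}

Let $n=2$, and identify $\R^2$ with the complex plane. Now
$J_r=\|\A_r\|$, and \eqref{eq:Lambda} is the quantity $\Lambda(D)$ of
\cite[(1.3)]{BCJ}.

\begin{theorem}\label{thm:plane}
For every bounded planar $C^{1,1}$ domain, $0<\Lambda(D)\le\infty$.
Consequently, a.s.,
\[
\lim_{r\to\infty}\frac1r\log\|\A_r\|=-\frac{\Lambda(D)}{|\prt D|}<0.
\]
\end{theorem}

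We will deduce this from a sharp inequality for circle-valued maps. Let
$\DD$ be the unit disc. For a Lipschitz map $u:\prt D\to\prt\DD$, let
$\deg u$ be the sum of its winding numbers on the components of
$\prt D$, oriented with $D$ on the left. Put
\[
I(u)=\iint_{\prt D\times\prt D}\log\frac{2}{|u(x)+u(y)|}\,N(x,y)\,dx\,dy.
\]

\begin{theorem}\label{thm:degree}
We have $I(u)\ge\pi|\deg u|$. Equality holds if and only if the harmonic
extension of $u$ or of $\ol u$ is holomorphic in $D$.
\end{theorem}

The next corollary settles \cite[Conjecture 2.5]{BCJ}, and also
\cite[Problem 2.1(i)]{BCJ} within the class of domains treated there.

\begin{corollary}\label{cor}
{\rm(i)} Let $D$ be a bounded planar $C^4$ domain, with any number of
holes. Suppose that the curvature has finitely many zeros, all simple,
and that $\n$ takes each value a bounded number of times. If $X$ and $Y$
are reflected Brownian motions in $D$ with the same driving noise and
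distinct starting points, then a.s.
\[
\lim_{t\to\infty}\frac1t\log|X_t-Y_t|=-\frac{\Lambda(D)}{2|D|}<0.
\]

{\rm(ii)} If $D$ is the exterior of a smooth Jordan curve, then
$\Lambda(D)\ge0$. Equality holds if and only if the curve is a circle or
an ellipse.
\end{corollary}

Formally, $I(u)=\sum_{k\ge1}(-1)^{k+1}k^{-1}\E(u^k)$. The classical
bound $\E(u^k)\ge2\pi k|\deg u|$ points the wrong way for even $k$. We
will write the series as an average of quadratic forms of signature
$(2,1)$. In each of them, the negative term can be controlled by the
Dirichlet principle.

Fix $s\in(0,\pi/2)$, and let $a=\cos^2s$ and $b=\sin^2s$. The points
$\pm e^{\pm is}$ divide $\prt\DD$ into four arcs, centered at
$1,i,-1,-i$. Let $\omega_1,\dots,\omega_4$ be $\pi$ times their harmonic
measures, in this order. From their Fourier series,
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_1&:=\omega_1-\omega_3=4\re\sum_{k\text{ odd}}\frac{\sin ks}{k}z^k,\\
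\psi_2&:=\omega_2-\omega_4=4\im\sum_{k\text{ odd}}\frac{\cos ks}{k}z^k,\\
\psi_3&:=\omega_1+\omega_3=2s+4\re\sum_{k\text{ even}}\frac{\sin ks}{k}z^k,
\end{aligned}
\end{equation}
where $k\ge1$. Let $\Psi=(\psi_1,\psi_2)$. On the square
$\Sigma=\{(\xi,\eta):|\xi|+|\eta|<\pi\}$, define
\[
\varphi(\xi,\eta)=\arccos(a\cos\xi-b\cos\eta),\qquad
g=a\,d\xi^2+b\,d\eta^2-d\varphi^2.
\]

\begin{lemma}\label{lem:scherk}
The form $g$ is a Riemannian metric on $\Sigma$. The map $\Psi$ is an
orientation preserving conformal diffeomorphism of $\DD$ onto
$(\Sigma,g)$, and $\psi_3=\varphi\circ\Psi$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $|a\cos\xi-b\cos\eta|<1$ and $\cos\xi+\cos\eta>0$.
So $\varphi$ is smooth, and
\[
\det g=ab\,\frac{\sin^2\varphi-a\sin^2\xi-b\sin^2\eta}{\sin^2\varphi}
=\frac{a^2b^2(\cos\xi+\cos\eta)^2}{\sin^2\varphi}>0.
\]
As $g$ is positive on the kernel of $d\varphi$, it is positive definite.

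Since $\omega_j>0$ and $\sum\omega_j=\pi$, the map $\Psi$ takes values
in $\Sigma$. If the $j$th arc has endpoints $\zeta,\zeta'$, then
\[
\sin\omega_j(z)=\frac{(1-|z|^2)|\zeta-\zeta'|}{2|z-\zeta|\,|z-\zeta'|}.
\]
Hence $a\sin\omega_1\sin\omega_3=b\sin\omega_2\sin\omega_4$. This reads
$a(\cos\psi_1-\cos\psi_3)=b(\cos\psi_2+\cos\psi_3)$, that is,
$\psi_3=\varphi\circ\Psi$.

Let $\Delta=1-2z^2\cos2s+z^4$. Differentiating \eqref{eq:psi} and
summing, we get
\[
\prt_z(\psi_1,\psi_2,\psi_3)=\frac2\Delta
\big((1+z^2)\sin s,\ -i(1-z^2)\cos s,\ z\sin2s\big).
\]
So $a(\prt_z\psi_1)^2+b(\prt_z\psi_2)^2-(\prt_z\psi_3)^2=0$, and
\[
\Psi^*g=a\,d\psi_1^2+b\,d\psi_2^2-d\psi_3^2
=16ab\,(1-|z|^2)^2|\Delta|^{-2}|dz|^2.
\]
Thus $\Psi$ is a conformal local diffeomorphism. Its Jacobian at $0$ is
positive. It is proper because, as $|z|\to1$,
\[
\pi-|\psi_1|-|\psi_2|=2\min(\omega_1,\omega_3)+2\min(\omega_2,\omega_4)\to0.
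\]
So it is a covering of the simply connected set $\Sigma$, and hence a
diffeomorphism.
\end{proof}

For $0<\rho<1$ and real $\vartheta$, let
$f_j=\psi_j(\rho e^{i\vartheta}u)$, $j=1,2,3$, and
\[
\Q(u)=\Q_{s,\vartheta,\rho}(u)=a\,\E(f_1)+b\,\E(f_2)-\E(f_3).
\]
Let $h_j$ be the harmonic extension of $f_j$ to $D$, and let
$F=(h_1,h_2)$. By the maximum principle, $F$ takes values in a compact
convex subset of $\Sigma$. We write $|dF|_g^2$ for its energy density
and $\Jac_gF$ for its signed Jacobian, in the metric $g$. Then
$|dF|^2_g\ge2\Jac_gF$, with equality throughout $D$ if and only if
$\Psi^{-1}\circ F$ is holomorphic. Let $\Q^0$ be the value of $\Q$ for
$D=\DD$ and $u(z)=z$.

\begin{lemma}\label{lem:calib}
With $d=\deg u$, we have
\[
\Q(u)-d\,\Q^0\ge\int_D\big(|dF|_g^2-2\Jac_gF\big)\ge0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:scherk}, $\varphi\circ F\in H^1(D)$ has the same
boundary values as $h_3$. The Dirichlet principle gives
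$\E(f_3)\le\int_D|\nabla(\varphi\circ F)|^2$. Therefore
$\Q(u)\ge\int_D|dF|_g^2$.

By Stokes' theorem and approximation in $H^1$, the integral
$\int_D\Jac_gF$ depends only on the boundary values of $F$. So we may
replace $F$ in it by $\Psi(\rho e^{i\vartheta}\tw u)$, where
$\tw u:\ol D\to\ol\DD$ is a Lipschitz extension of $u$. By the degree
formula, the integral is $d$ times the $g$-area of $\Psi(\rho\DD)$. For
the identity map on $\prt\DD$, we have $h_3=\varphi\circ F$, and $F$ is
conformal. Hence $\Q^0$ is twice this area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Replacing $u$ by $\ol u$ if necessary, assume that $d=\deg u\ge0$. By
\eqref{eq:douglas} and the power series of the logarithm,
\begin{equation}\label{eq:Irho}
\begin{aligned}
I_\rho(u)&:=\sum_{k\ge1}\frac{(-1)^{k+1}}k\rho^{2k}\E(u^k)\\
&=\iint\log\frac{1+\rho^2}{|1+\rho^2u(x)\ol{u(y)}|}\,N(x,y)\,dx\,dy.
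\end{aligned}
\end{equation}
The series converges absolutely because $\E(u^k)\le k^2\E(u)$. The
logarithm in the integral equals
\[
-\frac12\log\Big(1-\frac{\rho^2}{(1+\rho^2)^2}|u(x)-u(y)|^2\Big),
\]
so $I_\rho(u)$ increases to $I(u)$ as $\rho\uparrow1$.

By \eqref{eq:psi} and orthogonality in $\vartheta$,
\[
\frac1{2\pi}\int_0^{2\pi}\frac{\Q_{s,\vartheta,\rho}(u)}{ab}\,d\vartheta
=8\sum_{k\ge1}\frac{\rho^{2k}}{k^2}\,q_k(s)\,\E(u^k),
\]
where
\[
q_k(s)=\frac{\sin^2ks}{\sin^2s}+\frac{\cos^2ks}{\cos^2s}\quad(k\text{ odd}),
\qquad q_k(s)=-\frac{4\sin^2ks}{\sin^22s}\quad(k\text{ even}).
\]
Fej\'er's integral $\int_0^{\pi/2}\sin^2ks/\sin^2s\,ds=k\pi/2$ gives
$\int_0^{\pi/2}q_k\,ds=(-1)^{k+1}k\pi$ in both cases. Hence
\begin{equation}\label{eq:average}
I_\rho(u)=\frac1{16\pi^2}\int_0^{\pi/2}\!\!\int_0^{2\pi}
\frac{\Q_{s,\vartheta,\rho}(u)}{\sin^2s\,\cos^2s}\,d\vartheta\,ds.
\end{equation}
On the disc, $\E(z^k)=2\pi k$, so the identity map has
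$I_\rho=2\pi\rho^2/(1+\rho^2)$. Lemma \ref{lem:calib} and
\eqref{eq:average} now give
\[
I_\rho(u)\ge2\pi d\,\frac{\rho^2}{1+\rho^2}.
\]
Letting $\rho\uparrow1$ proves the inequality. If $u$ extends
holomorphically, then $\E(u^k)=2\pi kd$, and equality holds by
\eqref{eq:Irho}.

Conversely, suppose that $I(u)=\pi d$. If $d=0$, then $u$ is constant.
So let $d>0$; then $u$ is onto. Let
$A_\beta=\{e^{it}:\beta<t<\beta+\pi\}$, and let $H_\beta$ be the
harmonic measure of $u^{-1}(A_\beta)$ in $D$. It is not constant. Write
$\omega(z,A)$ for harmonic measure in $\DD$.

For a.e.\ $(s,\vartheta)$, the maps $F$ converge locally in $C^1$ as
$\rho\uparrow1$. The limit $F^*$ is defined like $\Psi$, using the
harmonic measures in $D$ of the preimages of the four arcs under
$e^{i\vartheta}u$. These preimages have positive length, so $F^*$ takes
values in $\Sigma$. By Lemma \ref{lem:calib}, \eqref{eq:average} and
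Fatou's lemma, $\Psi^{-1}\circ F^*$ is holomorphic for a.e.\
$(s,\vartheta)$. Note that
\[
\pi+\psi_1+\psi_2=2\pi\,\omega(\cdot,A_{-s}),\qquad
\pi-\psi_1+\psi_2=2\pi\,\omega(\cdot,A_s).
\]
After a rotation, we see that for a.e.\ pair $(\beta,\beta')$ there is a
holomorphic map $w_{\beta,\beta'}:D\to\DD$ with
\begin{equation}\label{eq:pair}
H_\beta=\omega(w_{\beta,\beta'},A_\beta),\qquad
H_{\beta'}=\omega(w_{\beta,\beta'},A_{\beta'}).
\end{equation}

We show that one map works for almost all angles. Choose a pair
$(\beta_1,\beta_2)$, distinct modulo $\pi$, for which \eqref{eq:pair}
holds and such that it also holds for $(\beta_1,\beta)$ and
$(\beta_2,\beta)$, for a.e.\ $\beta$. Let $w=w_{\beta_1,\beta_2}$. The
harmonic measure of an arc is the imaginary part of a conformal map of
$\DD$ onto a strip. So \eqref{eq:pair} implies that
$w_{\beta_i,\beta}=M_i\circ w$, where $M_i$ is an automorphism of $\DD$
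preserving $A_{\beta_i}$. Then $H_\beta=\omega(w,M_i^{-1}A_\beta)$ for
$i=1,2$. Since $w$ is open, $M_1^{-1}A_\beta=M_2^{-1}A_\beta$.

Let $\Gamma$ be the hyperbolic geodesic joining the endpoints of this
arc. For $i=1,2$, it crosses the diameter in direction $\beta_i$, at the
directed angle $\beta-\beta_i$ modulo $\pi$. If $0\notin\Gamma$, then
$\Gamma$ and the two diameters bound a hyperbolic triangle whose angle
sum is a multiple of $\pi$. This is impossible. So $0\in\Gamma$, the map
$M_1$ fixes $0$, and $M_1$ is the identity. Thus
$H_\beta=\omega(w,A_\beta)$ for a.e.\ $\beta$. Multiply by $e^{i\beta}$
and integrate. Since
$\int_0^{2\pi}e^{i\beta}\bone_{A_\beta}(\zeta)\,d\beta=-2i\zeta$ for
$|\zeta|=1$, we find that the harmonic extension of $u$ is $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\chi$ be $1$ minus the number of holes of $D$, and let $u=\n^2$,
the complex square of the normal. Then $\deg u=2\chi$ and
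$|u(x)+u(y)|=2|\langle\n(x),\n(y)\rangle|$. The total curvature of
$\prt D$ is $-\int\tr\sh=2\pi\chi$. Therefore
\[
\Lambda(D)=2\pi\chi+I(u).
\]
As $u$ is not constant, $I(u)>0$, which settles the case $\chi\ge0$.

Let $\chi<0$. Theorem \ref{thm:degree} gives $\Lambda(D)\ge0$, with
equality only if $\ol u$ extends holomorphically to $D$. A nonconstant
holomorphic function with modulus $1$ on $\prt D$ has positive winding
number on every component of $\prt D$. But $\ol u$ has winding number
$-2$ on the outer component. So $\Lambda(D)>0$. The limit is given by
Theorem \ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the domains in (i), \cite[Theorem 1.2]{BCJ} gives the stated limit
provided that $\Lambda(D)>0$. This condition holds by Theorem
\ref{thm:plane}.

For (ii), let $\Phi$ map $\{|z|>1\}$ conformally onto $D$, with
$\Phi(\infty)=\infty$. On the unit circle, the map
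$u=\n^2\circ\Phi=z^2\Phi'/\ol{\Phi'}$ has degree $2$. The measure
$N\,dx\,dy$ is conformally invariant, and it is the same for $\DD$ and
for its exterior. So $\Lambda(D)=-2\pi+I(u)\ge0$, by Theorem
\ref{thm:degree} for the disc.

Equality holds exactly when $u$ is a Blaschke product of degree $2$. If
its zeros are $z_1,z_2$, then $u$ is a constant multiple of $z^2G/\ol G$
on the circle, where $G=(1-z_1/z)(1-z_2/z)$. So $\Phi'/G$ has constant
argument on the circle, and hence is constant. The Laurent series of
$\Phi'$ has no term $1/z$, so $z_2=-z_1$. Thus
$\Phi(z)=c(z+z_1^2/z)+c'$, and the curve is a circle or an ellipse.
Conversely, every such $\Phi$ gives a Blaschke product. (The value
$\Lambda(D)=0$ for circles and ellipses was computed in
\cite[Propositions 2.3 and 2.4]{BCJ}.)
\end{proof}

\end{document}
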